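\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbF}{\mathbb{F}}
\newcommand{\dbD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\bigvee_0^T}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cad}{c\`adl\`ag}

\title{\bf A Short Proof of the Pham--Zhang Norm Estimates for Semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pham and Zhang characterized square integrable semimartingales by a norm of
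quasimartingale type. We prove their theorem, with explicit constants, by taking
one weak limit in $L^2$. This limit yields the decomposition and its estimate
together, so that neither stochastic calculus nor a decomposition theorem is
needed. The method also gives a short proof of their criterion for a
semimartingale to exist between two barriers, under a terminal condition which
we show cannot be dropped from the estimate.
\end{abstract}

\section{Introduction}

The value process of a stochastic control problem or game usually comes with a
formula, while its martingale part and its finite variation part do not. One
would therefore like to recognize a semimartingale, and to measure both parts,
by looking at the process alone. In $L^1$ this is done by the theory of
quasimartingales, see Rao \cite{Rao-Q} and Dellacherie and Meyer \cite{DM}. With
zero-sum games in view, Pham and Zhang \cite{PZ} proved the $L^2$ counterpart.
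They defined a norm through sums of conditional increments, and showed that it
is finite exactly for square integrable semimartingales and is equivalent to the
usual semimartingale norm. These are Theorems 2.6 and 2.7 of \cite{PZ}.

We know of two earlier proofs. The one in \cite{PZ} obtains the decomposition
from Rao's theorem on quasimartingales. It bounds the martingale part by It\^o's
formula, and then treats in turn finite variation parts with a simple density,
continuous ones, and those with jumps, whose jump times have to be announced.
Recently Klimsiak and Rzymowski \cite{KR} derived the result, for general
filtrations and exponents, as the case of equal barriers in a two barrier
problem. Their argument goes through reflected backward SDEs, penalization, and
a variant of the convergence theorem of Barlow and Protter \cite{BP}.

The main purpose of this paper is to give a proof which needs none of these
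tools. The norm of \cite{PZ} bounds in $L^2$ the variation of the discrete
compensators along dyadic grids. We take a weak limit of their terminal values,
and check by the Cauchy--Schwarz inequality that the bound survives. The
martingale part is then estimated by the triangle inequality. Besides weak
compactness in Hilbert space, we use only the basic facts on martingales:
regular versions, optional sampling and Doob's inequality.

The ingredients are not new. Weak limits of discrete compensators are the basis
of Rao's proof \cite{Rao-M} of the Doob--Meyer theorem; see also Beiglb\"ock,
Schachermayer and Veliyev \cite{BSV}. Weak lower semicontinuity of the variation
is used in \cite[Proposition 4.4]{KR}, to pass to the limit in estimates first
proved for reflected equations. Our observation is that, when it is applied
directly to the discrete compensators, there is no estimate to prove beforehand:
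the required bound is the hypothesis.

As a complement, we consider the Mokobodzki condition, which asks for a square
integrable semimartingale between two barriers and is a standard hypothesis for
doubly reflected backward SDEs, see Cvitani\'c and Karatzas \cite{CK}. We prove
the criterion of \cite{PZ,KR} without using such equations, for barriers which
agree at the terminal time. An example shows that the accompanying estimate
fails if this restriction is simply omitted.

Section 2 contains the whole proof of the main theorem and does not depend on
what follows it. Section 3 deals with two barriers. The Appendix contains the
example, and the extension of the main theorem to general filtrations and
exponents.

\section{The Norm Estimates}

Fix $T>0$ and a probability space $(\Omega,\cF,\dbP)$ with a right continuous
filtration $\dbF=(\cF_t)_{0\le t\le T}$, which need not be complete. Path
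properties are understood almost surely, and $\dbD(\dbF)$ denotes the set of
progressively measurable {\cad} processes. We write
$\E_\tau:=\E[\,\cdot\,|\cF_\tau]$ and $\|\cdot\|_2$ for the norm of $L^2(\dbP)$.
For a process $X$, let $X^*:=\sup_{t\le T}|X_t|$ and let $\TV X$ be its total
variation. Martingales are always taken in their versions in $\dbD(\dbF)$. We
assume that
\begin{equation}\label{cont}
\mbox{every $\dbF$-martingale is continuous.}
\end{equation}
This holds in the setting of \cite{PZ}, where the augmented filtration is
Brownian.

Let $t^n_i:=i2^{-n}T$, $D_n:=\{t^n_i:0\le i\le 2^n\}$ and $D:=\bigcup_nD_n$. For
a process $X$ defined at least on $D_n$, put
\[
S_n(X):=\sum_{i=0}^{2^n-1}\big|X_{t^n_{i+1}}-X_{t^n_i}\big|.
\]
These sums increase with $n$. If $X$ is right continuous on $[0,T]$, their limit
is $\TV X$, since the points of any partition can be approximated from the right
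by points of $D$.

\subsection{Two elementary lemmas}

The first lemma is the $L^2$ case of a classical inequality of Garsia
\cite{Garsia} and Neveu \cite{Neveu}.

\begin{lem}\label{lem-GN}
Let $b_0,\dots,b_{n-1}\in L^2$ be nonnegative and adapted to a filtration
$(\cG_i)$. If $\eta\in L^2$ satisfies
$\E[\sum_{j\ge i}b_j|\cG_i]\le\E[\eta|\cG_i]$ for all $i$, then
$\|\sum_ib_i\|_2\le2\|\eta\|_2$.
\end{lem}

\begin{proof}
With $V:=\sum_ib_i$ we have
\[
\E[V^2]\le2\sum_i\E\Big[b_i\sum_{j\ge i}b_j\Big]
\le2\sum_i\E[b_i\eta]\le2\|V\|_2\|\eta\|_2.\qedhere
\]
\end{proof}

The second says that a bound on the variation passes to weak limits.

\begin{lem}\label{lem-weak}
Let $(X^n_t)_{t\in D_n}$ be square integrable processes with
$\|S_n(X^n)\|_2\le v$. Suppose that, along one subsequence, $X^n_t\to X_t$
weakly in $L^2$ for every $t\in D$. Then $\|\sup_kS_k(X)\|_2\le v$.
\end{lem}

\begin{proof}
Fix $k$, put $S:=S_k(X)\in L^2$, and let $\varepsilon_i$ be the sign of
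$X_{t^k_{i+1}}-X_{t^k_i}$. Test the weak convergence against the random
variables $S\varepsilon_i$. Since $S_k(X^n)\le S_n(X^n)$ for $n\ge k$, we get,
along the subsequence,
\[
\E[S^2]=\lim_n\E\Big[S\sum_i\varepsilon_i\big(X^n_{t^k_{i+1}}-X^n_{t^k_i}\big)\Big]
\le\sup_n\E\big[S\,S_n(X^n)\big]\le v\|S\|_2 .
\]
So $\|S_k(X)\|_2\le v$ for all $k$, and monotone convergence concludes.
\end{proof}

\subsection{Characterization of square integrable semimartingales}

\begin{defn}
A process $Y\in\dbD(\dbF)$ is a \emph{square integrable semimartingale} if
$Y=Y_0+M+A$ for a martingale $M$ and a finite variation process $A$, both
starting from $0$, such that
\begin{equation}\label{H2}
\E\Big[|Y_0|^2+\la M\ra_T+\Big(\TV A\Big)^2\Big]<\infty.
\end{equation}
\end{defn}

The bracket will enter only through the identity
$\E[|Y_0|^2+\la M\ra_T]=\|Y_0+M_T\|_2^2$. For $Y\in\dbD(\dbF)$ with
$Y^*\in L^2$, the norm of \cite{PZ} is given by
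\begin{equation}\label{norm}
\|Y\|_\dbP^2:=\|Y^*\|_2^2+v(Y)^2,\qquad
v(Y):=\sup_\pi\Big\|\sum_{i=0}^{n-1}
\big|\E_{\tau_i}[Y_{\tau_{i+1}}]-Y_{\tau_i}\big|\Big\|_2,
\end{equation}
where $\pi$ runs through the finite sequences of stopping times
$0=\tau_0\le\dots\le\tau_n=T$. If $Y^*\notin L^2$, then $\|Y\|_\dbP:=\infty$.

The next statement contains both Theorem 2.6 and Theorem 2.7 of \cite{PZ}.

\begin{thm}\label{thm-main}
For $Y\in\dbD(\dbF)$, the norm $\|Y\|_\dbP$ is finite if and only if $Y$ is a
square integrable semimartingale. In that case the decomposition satisfying
\eqref{H2} is unique, and
\begin{equation}\label{est}
\frac17\|Y\|_\dbP^2\le
\E\Big[|Y_0|^2+\la M\ra_T+\Big(\TV A\Big)^2\Big]\le3\|Y\|_\dbP^2.
\end{equation}
\end{thm}

\begin{proof}
(i) Let $Y=Y_0+M+A$ satisfy \eqref{H2}. Put $m:=\|Y_0+M_T\|_2$ and
$a:=\|\TV A\|_2$, so that the middle term of \eqref{est} is $m^2+a^2$. Doob's
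inequality gives $\|Y^*\|_2\le2m+a$. For any $\pi$, optional sampling gives
\[
b_i:=\big|\E_{\tau_i}[Y_{\tau_{i+1}}]-Y_{\tau_i}\big|
\le\E_{\tau_i}\big|A_{\tau_{i+1}}-A_{\tau_i}\big| .
\]
Thus Lemma \ref{lem-GN} applies with $\cG_i=\cF_{\tau_i}$ and $\eta=\TV A$, and
$v(Y)\le2a$. Hence
\[
\|Y\|_\dbP^2\le(2m+a)^2+4a^2\le7(m^2+a^2).
\]

(ii) Conversely, let $\|Y\|_\dbP<\infty$ and put $v:=v(Y)$. Consider the
discrete compensators
\[
A^n_t:=\sum_{i:\,t^n_i<t}\big(\E_{t^n_i}[Y_{t^n_{i+1}}]-Y_{t^n_i}\big),
\qquad t\in D_n.
\]
By \eqref{norm}, $\|A^n_T\|_2\le\|S_n(A^n)\|_2\le v$. By the tower property,
$\E_t[A^n_T-A^n_t]=\E_t[Y_T-Y_t]$, that is,
\begin{equation}\label{An}
A^n_t=Y_t-\E_t[Y_T-A^n_T],\qquad t\in D_n.
\end{equation}
Choose a subsequence along which $A^n_T$ converges weakly in $L^2$ to some
$\alpha$, and define $A\in\dbD(\dbF)$ by
\begin{equation}\label{A}
A_t:=Y_t-\E_t[Y_T-\alpha],\qquad t\in[0,T].
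\end{equation}
Since $\E_t$ is a bounded operator on $L^2$, \eqref{An} and \eqref{A} show that
$A^n_t\to A_t$ weakly along this subsequence, for every $t\in D$. In particular
$A_0=0$, and by \eqref{A}, $M:=Y-Y_0-A$ is a square integrable martingale
starting from $0$. As $A$ is right continuous, Lemma \ref{lem-weak} gives
\[
\Big\|\TV A\Big\|_2\le v,\qquad\mbox{and so}\qquad
\|Y_0+M_T\|_2=\|Y_T-A_T\|_2\le\|Y^*\|_2+v.
\]
For this decomposition, the middle term of \eqref{est} is therefore at most
$(\|Y^*\|_2+v)^2+v^2\le3\|Y\|_\dbP^2$.

(iii) It remains to recall why there is no other decomposition. If $(M,A)$ and
$(M',A')$ both satisfy \eqref{H2}, then $X:=M-M'=A'-A$ is a martingale with
$X_0=0$ and $\TV X\in L^2$. Its increments are orthogonal, so
\[
\E[X_T^2]=\E\sum_i\big|X_{t^n_{i+1}}-X_{t^n_i}\big|^2
\le\E\Big[\max_i\big|X_{t^n_{i+1}}-X_{t^n_i}\big|\,\TV X\Big].
\]
The last integrand is at most $(\TV X)^2$, and tends to $0$ by \eqref{cont}.
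Hence $X_T=0$ and $X=0$.
\end{proof}

\begin{rem}
(i) In \cite{PZ} the sign of $dA$ multiplies martingale increments, so it has to
be approximated by simple predictable processes, and the jumps of $A$ are
handled separately. In Lemma \ref{lem-weak} the signs are only test functions.
They may depend on the whole path, and jumps play no special role.

(ii) The proof gives $\|\TV A\|_2\le v(Y)\le2\|\TV A\|_2$, and the first
inequality uses only the grids $D_n$. Restricting the supremum in \eqref{norm}
to these deterministic grids thus changes $v(Y)$ by a factor of at most $2$.
\end{rem}

\section{Semimartingales between Two Barriers}

In this section $\dbF$ is also complete. Let $L,U\in\dbD(\dbF)$ with $L\le U$
and $(L^+)^*,(U^-)^*\in L^2$. Following \cite{PZ}, define
\begin{align*}
w(L,U)&:=\sup_\pi\Big\|\sum_{i=0}^{n-1}\Big(
\big[\E_{\tau_i}[L_{\tau_{i+1}}]-U_{\tau_i}\big]^+
+\big[L_{\tau_i}-\E_{\tau_i}[U_{\tau_{i+1}}]\big]^+\Big)\Big\|_2,\\
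\|(L,U)\|_\dbP^2&:=\|(L^+)^*\|_2^2+\|(U^-)^*\|_2^2+w(L,U)^2 .
\end{align*}

\begin{thm}\label{thm-barrier}
Assume $L_T=U_T$. There is a square integrable semimartingale $Y$ with
$L\le Y\le U$ if and only if $\|(L,U)\|_\dbP<\infty$. Moreover, for a universal
constant $C$, and with the infimum taken over all such $Y$,
\begin{equation}\label{est-LU}
\frac12\|(L,U)\|_\dbP^2\le\inf_Y\|Y\|_\dbP^2\le C\|(L,U)\|_\dbP^2 .
\end{equation}
\end{thm}

\begin{rem}
The upper estimate appears without a terminal condition in
\cite[Theorem 4.1]{KR} and, as an estimate for doubly reflected equations, in
\cite[Theorem 3.6]{PZ}. Example \ref{eg} shows that it is false in that
generality. For an equation with terminal value $\xi$, one can redefine
$L_T:=U_T:=\xi$ without changing the equation. The norm must then be computed
for the redefined barriers.
\end{rem}

The proof uses the recursion for the value of a discrete Dynkin game, see
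\cite{Neveu}, and a discrete form of the alternating stopping times in
\cite{PZ,KR}.

\begin{proof}[Proof of Theorem \ref{thm-barrier}]
If $L\le Y\le U$, then $L^+,U^-\le|Y|$, and a termwise comparison gives
$w(L,U)\le v(Y)$. This proves the left inequality and, by Theorem
\ref{thm-main}, necessity. Now let $w:=w(L,U)<\infty$, and put $\xi:=L_T$ and
$\Theta:=(L^+)^*\vee(U^-)^*$.

\medskip
{\it Step 1.} Fix $n$ and let $N:=2^n$. In Steps 1 and 2 a time index $i$ stands
for $t^n_i$. Define
\[
X_N:=\xi,\qquad X_i:=\big(\E_i[X_{i+1}]\vee L_i\big)\wedge U_i,\qquad
a_i:=\E_i[X_{i+1}]-X_i\quad(i<N).
\]
Since $|X_i|\le\max\{|\E_i[X_{i+1}]|,L_i^+,U_i^-\}$, backward induction gives
$|X_i|\le\E_i[\Theta]$. Also $X_i=U_i$ if $a_i>0$, and $X_i=L_i$ if $a_i<0$. Let
$\sigma_0:=0$ and
\[
\sigma_k:=\min\{i\ge\sigma_{k-1}:\ i=N\mbox{ or }(-1)^ka_i<0\},\qquad k\ge1.
\]
Then $\sigma_{N+1}=N$, and $|a_i|=(-1)^{k+1}a_i$ for
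$\sigma_k\le i<\sigma_{k+1}$. For $k\ge1$, $X_{\sigma_k}$ equals $U_{\sigma_k}$
if $k$ is odd and $L_{\sigma_k}$ if $k$ is even. This remains true when
$\sigma_k=N$, because $L_T=U_T$.

Let $R_k:=\sum_{\sigma_k\le i<\sigma_{k+1}}|a_i|$. Optional sampling for the
martingale $X_i-\sum_{j<i}a_j$ gives, for $k\ge1$,
\[
0\le\E_{\sigma_k}[R_k]=
\begin{cases}
\E_{\sigma_k}[L_{\sigma_{k+1}}]-U_{\sigma_k},&k\mbox{ odd},\\
L_{\sigma_k}-\E_{\sigma_k}[U_{\sigma_{k+1}}],&k\mbox{ even}.
\end{cases}
\]
Hence $W:=\sum_{k=1}^N\E_{\sigma_k}[R_k]$ satisfies $\|W\|_2\le w$.

\medskip
{\it Step 2.} Fix $i<N$. On the $\cF_i$-measurable event
$\{\sigma_k\le i<\sigma_{k+1}\}$, $k\ge0$, optional sampling also gives
\[
\E_i\Big[\sum_{i\le j<\sigma_{k+1}}|a_j|\Big]
=\big|\E_i[X_{\sigma_{k+1}}]-X_i\big|\le2\E_i[\Theta].
\]
The rest of $\sum_{j\ge i}|a_j|$ is $\sum_{l\ge1}\one_{\{\sigma_l>i\}}R_l$, and
\[
\E_i\Big[\sum_{l\ge1}\one_{\{\sigma_l>i\}}R_l\Big]
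=\E_i\Big[\sum_{l\ge1}\one_{\{\sigma_l>i\}}\E_{\sigma_l}[R_l]\Big]\le\E_i[W].
\]
So Lemma \ref{lem-GN} applies with $\eta=2\Theta+W$. The process
$A^n_t:=\sum_{i:\,t^n_i<t}a_i$ therefore satisfies
$\|S_n(A^n)\|_2\le v:=4\|\Theta\|_2+2w$. Expressing $X$ through $A^n$ as in
\eqref{An}, we also have
\begin{equation}\label{between}
L_t\le\E_t[\xi-A^n_T]+A^n_t\le U_t,\qquad t\in D_n.
\end{equation}

\medskip
{\it Step 3.} Along a diagonal subsequence, $A^n_t$ converges weakly to some
$\alpha_t\in L^2(\cF_t)$ for every $t\in D$. Closed convex subsets of $L^2$ are
weakly closed, so \eqref{between} holds on $D$ with $\alpha$ in place of $A^n$.
By Lemma \ref{lem-weak}, $\|\sup_kS_k(\alpha)\|_2\le v$. Hence the right limits
$\bar\alpha_t$ of $\alpha$ along $D$ exist for all $t<T$. With
$\bar\alpha_T:=\alpha_T$, they form an adapted {\cad} process whose variation is
at most $\sup_kS_k(\alpha)$.

By right continuity, $Y_t:=\E_t[\xi-\alpha_T]+\bar\alpha_t$ lies between $L$ and
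$U$. Its finite variation part $A:=\bar\alpha-\bar\alpha_0$ satisfies
$\|\TV A\|_2\le v$, and its martingale part satisfies
$\|Y_0+M_T\|_2=\|\xi-A_T\|_2\le\|\Theta\|_2+v$. The left inequality of
\eqref{est} now gives the right inequality of \eqref{est-LU}.
\end{proof}

\section{Appendix}

We begin by showing that \eqref{est-LU} needs a terminal condition, even for
bounded barriers. The example has no bearing on the case $L=U$.

\begin{eg}\label{eg}
Let $\dbF$ be the augmented filtration of a Brownian motion $B$. Fix $n\ge2$ and
put $s_j:=jT/(2n)$. For $0\le j<n$, let $H_j$ be an event of probability $1/n$
determined by $B_{s_{2j+2}}-B_{s_{2j+1}}$, and let $G_j:=\bigcap_{i<j}H_i^c$.
Set
\[
L=U=(-1)^j\quad\mbox{on }[s_{2j},s_{2j+1})\times G_j,\quad 0\le j<n,
\]
and $L=-2n$, $U=2n$ elsewhere. Then $\|(L,U)\|_\dbP^2\le2$, while every square
integrable semimartingale between $L$ and $U$ satisfies
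\[
\E\Big[\la M\ra_T+\Big(\TV A\Big)^2\Big]\ge\frac{2(n-1)}{e}.
\]
\end{eg}

\begin{proof}
We claim that $\E_\sigma[L_\tau]\le U_\sigma$ for all stopping times
$\sigma\le\tau$. Since $L\le1$, this is clear where $U_\sigma=2n$. Otherwise we
are on one of the events $G_j\cap\{s_{2j}\le\sigma<s_{2j+1}\}$. There, with
$s:=s_{2j+1}$,
\[
L_\tau\le(-1)^j\one_{\{\tau<s\}}+(1-2n\one_{H_j})\one_{\{\tau\ge s\}}.
\]
As $H_j$ is independent of $\cF_s$, the conditional expectation of the right
side given $\cF_s$ is
$(-1)^j\one_{\{\tau<s\}}-\one_{\{\tau\ge s\}}\le(-1)^j=U_\sigma$. Conditioning
on $\cF_\sigma$ proves the claim. In the same way
$\E_\sigma[U_\tau]\ge L_\sigma$. Thus $w(L,U)=0$, and $L^+,U^-\le1$ gives
$\|(L,U)\|_\dbP^2\le2$.

If $L\le Y\le U$, then $Y_{s_{2j}}=(-1)^j$ for all $j<n$ on $G_{n-1}$, an event
of probability $(1-1/n)^{n-1}\ge1/e$. Therefore
\[
\frac{4(n-1)}e\le\E\sum_{j=0}^{n-2}\big|Y_{s_{2j+2}}-Y_{s_{2j}}\big|^2
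\le2\,\E\Big[\la M\ra_T+\Big(\TV A\Big)^2\Big].\qedhere
\]
\end{proof}

Finally, we show that the proof of Theorem \ref{thm-main} also covers the case
$L=U$, $p>1$ of \cite{KR}. Without \eqref{cont}, the decomposition is singled
out by requiring $A$ to be predictable. For this we use three standard facts,
see \cite[Section I.3]{JS}. Let $A$ be adapted, {\cad} and of integrable
variation, with $A_0=0$. There is a predictable process $\tilde A$ of the same
kind such that $A-\tilde A$ is a martingale. For every bounded martingale $Z$,
$\E[Z_T\tilde A_T]=\E\int_0^TZ_{t-}\,d\tilde A_t$. A predictable martingale of
finite variation is constant.

\begin{prop}
Let $\dbF$ be any right continuous complete filtration, $1<p<\infty$, and
$Y\in\dbD(\dbF)$ with $Y^*\in L^p$. Define $v_p(Y)$ as in \eqref{norm}, with the
norm of $L^p$. Then $v_p(Y)<\infty$ if and only if $Y=Y_0+M+A$ with $M$ a
martingale, $A$ predictable, $A_0=0$ and $\TV A\in L^p$. In that case
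\[
\Big\|\TV A\Big\|_p\le v_p(Y)\le p\,\Big\|\TV A\Big\|_p .
\]
\end{prop}

\begin{proof}
Given the decomposition, we use the classical argument, as in
\cite[Proposition 4.2]{KR}. Take $b_i$ as in the proof of Theorem
\ref{thm-main}, and put $V_i:=b_0+\dots+b_i$ and $V:=V_{n-1}$. Since $V_i$ is
$\cF_{\tau_i}$-measurable,
\[
\E[V^p]\le p\sum_i\E[V_i^{p-1}b_i]
\le p\sum_i\E\big[V_i^{p-1}|A_{\tau_{i+1}}-A_{\tau_i}|\big]
\le p\,\E\Big[V^{p-1}\TV A\Big].
\]
H\"older's inequality gives the right inequality.

Conversely, let $v_p(Y)<\infty$. Repeat part (ii) of that proof in the reflexive
space $L^p$, testing against $S^{p-1}\varepsilon_i$ in Lemma \ref{lem-weak}.
This gives $Y=Y_0+M+A$ with $\|\TV A\|_p\le v_p(Y)$. Since $Y-\tilde A$ is a
martingale, for every bounded martingale $Z$ we have, along the subsequence and
by dominated convergence,
\begin{align*}
\E[Z_TA_T]=\lim_n\E[Z_TA^n_T]
&=\lim_n\E\sum_iZ_{t^n_i}\big(\tilde A_{t^n_{i+1}}-\tilde A_{t^n_i}\big)\\
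&=\E\int_0^TZ_{t-}\,d\tilde A_t=\E[Z_T\tilde A_T].
\end{align*}
So the martingale $A-\tilde A$ vanishes at $T$, and $A=\tilde A$ is predictable.
By the third fact above, there is no other predictable decomposition.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
Barlow, M. T. and Protter, P. (1990) {\it On convergence of semimartingales},
{\sl S\'eminaire de Probabilit\'es XXIV}, Springer, 188--193.

\bibitem{BSV}
Beiglb\"ock, M., Schachermayer, W. and Veliyev, B. (2012) {\it A short proof of
the Doob--Meyer theorem}, {\sl Stochastic Processes and their Applications},
122, 1204--1209.

\bibitem{CK}
Cvitani\'c, J. and Karatzas, I. (1996) {\it Backward stochastic differential
equations with reflection and Dynkin games}, {\sl Annals of Probability}, 24,
2024--2056.

\bibitem{DM}
Dellacherie, C. and Meyer, P.-A. (1982) {\sl Probabilities and Potential B},
North-Holland.

\bibitem{Garsia}
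Garsia, A. M. (1973) {\sl Martingale Inequalities: Seminar Notes on Recent
Progress}, Benjamin.

\bibitem{JS}
Jacod, J. and Shiryaev, A. N. (2003) {\sl Limit Theorems for Stochastic
Processes}, 2nd edition, Springer.

\bibitem{KR}
Klimsiak, T. and Rzymowski, M. (2026) {\it A quantitative characterization of
the Mokobodzki condition}, preprint, arXiv:2609.16259.

\bibitem{Neveu}
Neveu, J. (1975) {\sl Discrete-Parameter Martingales}, North-Holland.

\bibitem{PZ}
Pham, T. and Zhang, J. (2013) {\it Some norm estimates for semimartingales},
{\sl Electronic Journal of Probability}, 18, no.~109, 1--25. Statements and
numbering are quoted from arXiv:1107.4020.

\bibitem{Rao-M}
Rao, K. M. (1969) {\it On decomposition theorems of Meyer}, {\sl Mathematica
Scandinavica}, 24, 66--78.

\bibitem{Rao-Q}
Rao, K. M. (1969) {\it Quasi-martingales}, {\sl Mathematica Scandinavica}, 24,
79--92.

\end{thebibliography}
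\end{document}
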